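# Rigidity, genericity and non-classification of E₀-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cocycle conjugacy of E₀-semigroups on $B(\mathcal H)$ is a complete analytic relation. In each of the types II$_n$ and III it admits no Borel classification and no classification by countable structures. A generic E₀-semigroup is of type III, has only scalar gauge cocycles, and its product system has no proper subsystem. In each of the types II$_n$ and III, every second countable locally compact group is a gauge group modulo scalars. We also realize prescribed actions on units and construct prime product systems of type III.

## 1. Introduction

Arveson showed that E₀-semigroups up to cocycle conjugacy correspond to product systems up to isomorphism, and that the gauge group is the automorphism group of the product system [A1]. A system is of type I if its units generate it, of type III if it has no units, and of type II otherwise. Type I systems are classified by their index. The central problem of the subject is to understand the others.

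The Powers sum [P] and the corresponding spatial product [S1] assemble spatial systems from smaller ones, using a choice of units. This approach raises three general questions. Is a classification possible? Which systems are indecomposable? What symmetries can a system have, and how do they move its units?

### Previous results

* **Classification.** After Powers' first examples, Tsirelson constructed continuum many systems of types II$_0$ and III [T1]. Further type III examples are in [IS] and [F]. Liebscher developed random-set invariants and reduced the classification of type III systems to that of type II$_0$ systems [L1]. I know of no earlier result showing that isomorphism is not Borel.
* **Gauge groups.** Arveson computed them in type I. They were described for certain type II$_0$ families by Alevras, Powers and Price [APP], and by Jankowski and Markiewicz [JM], who obtained products of $\mathbb R^2$ with certain compact Lie groups. I know of no earlier example, other than automorphism groups, whose gauge cocycles are all scalar.
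* **Action on units.** It need not be transitive (Tsirelson [T2]) or 2-fold transitive (Markiewicz and Powers [MP]).
* **Indecomposable systems.** Liebscher gave type II systems that are not tensor products [L1, L2]. Skeide recorded the type III case as an open question [S2].

### New results

A *system* will mean an Arveson system with infinite-dimensional fibres. A *unit-preserving extension* of a system $B$ is a system $F\supsetneq B$ all of whose units lie in $B$. If $B$ has type I$_n$ or II$_n$, then $F$ has type II$_n$. If $B$ has type III, so does $F$. Thus Theorems A, C and E apply in each of the types II$_n$ $(0\le n\le\infty)$ and III.

Let $\mathfrak E$ be the Polish space of E₀-semigroups on $B(\ell^2)$, described in Section 2.

**Theorem A.** *Cocycle conjugacy is a complete analytic subset of $\mathfrak E\times\mathfrak E$. For every system $B$, both isomorphism of countable graphs and mutual absolute continuity of probability measures on $[0,1]$ are Borel reducible to it, using only semigroups whose systems are unit-preserving extensions of $B$.*

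*Hence, within each of the types II$_n$ and III, cocycle conjugacy is neither Borel reducible to a Borel equivalence relation nor classifiable by countable structures.*

**Theorem B.** *For all $\alpha$ in a dense $G_\delta$ subset of $\mathfrak E$, the product system of $\alpha$ is of type III and all its morphisms into itself are scalar. In particular, it has no nonzero proper subsystem, and the gauge group of $\alpha$ is $\mathbb R$.*

**Theorem C.** *Let $G$ be a second countable locally compact group or a closed subgroup of $S_\infty$. Every system has a unit-preserving extension $F$ with $\operatorname{Aut}(F)\cong\mathbb R\times G$ as topological groups, where $\mathbb R$ is the group of scalar automorphisms.*

The units of the Fock system over $K$, modulo scalars, are parametrized by $K$. Automorphisms act on them through the motion group $\operatorname{Mot}(K)=K\rtimes U(K)$.

**Theorem D.** *Let $K\ne0$ be a separable Hilbert space, and let $G\subset\operatorname{Mot}(K)$ be the image of a second countable locally compact group under a continuous injective homomorphism. The Fock system over $K$ has a unit-preserving extension whose automorphisms induce exactly the motions in $G$. In particular, in type II$_n$ with $1\le n<\infty$, every closed subgroup of $\operatorname{Mot}(\mathbb C^n)$ occurs.*

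**Theorem E.** *Every system $B$ has a unit-preserving extension whose proper subsystems all lie in $B$, and which is neither a tensor product nor a spatial product of two systems.*

Theorem E answers Skeide's question.

### Method

We adjoin point defects to a system. Each defect is followed by an infinite tensor product of prescribed vectors on shrinking intervals. The main new ingredient is Theorem 3.1: in any system, a single sequence of vectors on arbitrarily short intervals detects every nonscalar morphism.

Obstructing automorphisms by singular behaviour near random points is an idea of Tsirelson [T2]. So is the use of sequences of finely divided sets as invariants [T1]. Direct integrals over random sets were used systematically by Liebscher [L1].

## 2. Preliminaries

Inner products are linear in the second variable. A system $E$ is a Borel field $(E_t)_{t>0}$ of separable infinite-dimensional Hilbert spaces, with an associative Borel product inducing unitaries $E_s\otimes E_t\to E_{s+t}$. Subsystems may have one-dimensional fibres. A finite union of intervals $A\subset(0,t)$ gives a factorization $E_t=E_A\otimes E_{A^c}$.

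A *morphism* is a Borel family of contractions with $\varphi_{s+t}=\varphi_s\otimes\varphi_t$. If one $\varphi_t$ vanishes, all do. A morphism $E\to E$ is *scalar* if it is zero or has the form $e^{ct}1$. This holds as soon as $\varphi_1$ is scalar. Subsystems are the ranges of projection morphisms.

We use three results of Arveson.

**(F1)** [A1] Every system $E$ admits a separable Hilbert space $E_\infty\neq0$ with associative Borel unitaries $E_t\otimes E_\infty\to E_\infty$. Any such data define an E₀-semigroup $\alpha_t(a)=1\otimes a$ with product system $E$. Every E₀-semigroup not consisting of automorphisms arises this way. Two such semigroups are cocycle conjugate exactly when their systems are isomorphic. The map $\varphi\mapsto(\varphi_t\otimes1)$ identifies $\operatorname{Aut}(E)$ with the gauge group, which is Polish under locally uniform strong convergence.

**(F2)** [A2] Every Borel $\mathbb T$-valued 2-cocycle on $((0,\infty),+)$ is the coboundary of a Borel function.

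**(F3)** [A1, §3.8] The automorphisms of the Fock system over $K$ are $e^{i\lambda t}\Gamma(U)W(w)$, with $\lambda\in\mathbb R$, $U\in U(K)$ and $w\in K$. Here $W(w)$ is the Weyl operator of the constant function $w$ on $(0,t)$. The induced motion is $k\mapsto U(k+w)$.

### The space $\mathfrak E$

Let $e_{ik}$ be the matrix units of $\mathcal H=\ell^2$. We say that $\alpha^n\to\alpha$ if $\alpha^n_t(e_{ik})\to\alpha_t(e_{ik})$ strongly, locally uniformly in $t$, for all $i,k$.

This topology is Polish. Consider the Polish space of families, indexed by $(i,k)$, of strongly continuous paths of contractions. The matrix unit relations and the initial condition are closed conditions. Unitality for all $t$ is a $G_\delta$ condition, by Dini's theorem. For unital families, convergence implies $\|\omega\circ\alpha^n_t-\omega\circ\alpha_t\|\to0$ for normal states $\omega$, so the semigroup law is relatively closed.

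Cocycle conjugacy is analytic. It asserts the existence of a unitary and a continuous unitary path satisfying Borel conditions.

**Lemma 2.1.** *There are unit vectors $e_w\in E_w$ such that the projections*
$$Q_{s,w}=1_{E_s}\otimes|e_w\rangle\langle e_w|\otimes1\qquad(s\ge0,\ s+w\le t)$$
*tend strongly to $1$ on each $E_t$, $0<t\le\infty$, as $w\to0$, uniformly for bounded $s$.*

*Proof.* Fix a unit vector $\Omega\in E_\infty$. The projection $\alpha_w(|\Omega\rangle\langle\Omega|)$ has range $E_w\Omega$ and tends strongly to $|\Omega\rangle\langle\Omega|$. So we can choose $e_w$ with $e_w\Omega\to\Omega$. For $y=a\Omega$ we get $e_wy=\alpha_w(a)e_w\Omega\to y$. Hence $Q_{0,w}\to1$ strongly on $E_\infty$.

If $\omega$ is the vector functional of $x\in E_\infty$, then $\|x-Q_{s,w}x\|^2=\omega\circ\alpha_s(1-Q_{0,w})$. Uniformity follows because $s\mapsto\omega\circ\alpha_s$ is norm continuous. For finite $t$, apply this to $x\Omega$. ∎

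We also note that an operator $b\in B(E_w)$, placed on $(s,s+w)$, depends strongly continuously on $s$, since it is $\alpha_s(b\otimes1)$.

## 3. Detecting morphisms on short intervals

For a morphism $\varphi:E\to E$ and a unit vector $x\in E_t$, put $\varphi[x]=\langle x,\varphi_tx\rangle$. Then $|\varphi[x]|\le1$ and $\varphi[xy]=\varphi[x]\varphi[y]$.

**Theorem 3.1.** *Let $E$ be a system and $(\ell_j)$ any sequence of positive numbers. There are unit vectors $\zeta_j\in E_{\ell_j}$ such that $\varphi[\zeta_j]\to0$ for every nonscalar morphism $\varphi:E\to E$.*

Call a set $\mathcal S$ of morphisms *detectable* if, for all $\ell,\varepsilon>0$, there is a unit vector $\zeta\in E_\ell$ with $|\varphi[\zeta]|\le\varepsilon$ for all $\varphi\in\mathcal S$. Multiplying vectors shows that finite unions of detectable sets are detectable.

A *test of length $\ell$* is a random pair $(x,y)$ of unit vectors in a common fibre $E_t$, where $t\le\ell$ is random and takes finitely many values. The *score* of $\varphi$ in the test is
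$$\mathbb E\,\big|1-\varphi[x]\overline{\varphi[y]}\big|.$$

**Lemma 3.2.** *Let $c>0$. Suppose that for arbitrarily small $\ell$ there is a test of length $\ell$ in which every $\varphi\in\mathcal S$ scores at least $c$. Then $\mathcal S$ is detectable.*

*Proof.* The integrand is Lipschitz in $(x,y)$, uniformly in $\varphi$. After halving $c$, we may therefore assume that the test takes finitely many values.

For each value $(x,y)$, choose a unit vector $z$ with $|\langle z,x\rangle|,|\langle z,y\rangle|\ge2^{-1/2}$. Put $d=1-|\varphi[xyz]|$. For $v\in\{x,y,z\}$, let $\lambda_v\in\mathbb T$ be a phase of $\varphi[v]$. Then
$$\|\varphi v-\lambda_vv\|^2\le2d,\qquad\|\varphi^*v-\bar\lambda_vv\|^2\le2d.$$
Estimating $\langle z,\varphi x\rangle$ in two ways gives $|\lambda_x-\lambda_z|\le4\sqrt d$, and likewise for $y$. Hence
$$\big|1-\varphi[x]\overline{\varphi[y]}\big|\le8\sqrt d+d\le9\sqrt d .$$
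So $\mathbb E\,d\ge c':=(c/9)^2$. Pad each $xyz$ with a unit vector. We obtain unit vectors $v_1,\dots,v_r\in E_{3\ell}$ and probabilities $p_i$ with
$$\sum_ip_i|\varphi[v_i]|\le1-c'\qquad(\varphi\in\mathcal S).$$

We now replace this mixture by one vector. Choose mutually orthogonal maximally entangled unit vectors $f_i\in E_\ell\otimes E_\ell$ of Schmidt ranks $M^{2i}$. The operators $\varphi_\ell\otimes\varphi_\ell$ and $\varphi_\ell^*\otimes\varphi_\ell^*$ increase neither norm nor Schmidt rank. A vector of norm at most $1$ and Schmidt rank $q$ has overlap at most $\sqrt{q/q'}$ with a maximally entangled unit vector of rank $q'$. Therefore $|\langle f_i,\varphi f_k\rangle|\le1/M$ for $i\ne k$.

For large $M$, the unit vector $\zeta=\sum_i\sqrt{p_i}\,v_if_i\in E_{5\ell}$ satisfies
$$|\varphi[\zeta]|\le1-c'+r/M\le1-c'/2\qquad(\varphi\in\mathcal S).$$
Since $c'$ is fixed and $\ell$ is arbitrarily small, padded powers of such vectors prove detectability. ∎

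**Lemma 3.3.** *For unit vectors $\eta,\eta'\in E_1$ and $\kappa>0$, the set $\mathcal S=\{\varphi:|\varphi[\eta]-\varphi[\eta']|\ge\kappa\}$ is detectable.*

*Proof.* Fix $L\in\mathbb N$. We construct a test of length $1/L$. Let $m\ge8$ and $n=Lm$, and write $E_1=E_{1/n}^{\otimes n}$. A subscript $i$ on an operator indicates the $i$-th factor. Put
$$e=e_{1/n},\quad Q=|e\rangle\langle e|,\quad T=\varphi_{1/n},\quad a=\varphi[e],\quad\delta=\frac1n\sum_i\|Q_i^\perp\eta\|^2.$$
By Lemma 2.1, $\delta\to0$ as $m\to\infty$. We associate two tests with $\eta$. Neither depends on $\varphi$.

*First test.* For $A\subset\{1,\dots,n\}$, put $\eta_A=\prod_{i\in A}Q_i^\perp\prod_{i\notin A}Q_i\,\eta$. Choose $A$ with probability $p_A=\|\eta_A\|^2$. Deleting the factors $e$ outside $A$ from $\eta_A/\|\eta_A\|$ leaves a unit vector $y_A\in E_{|A|/n}$. Use the pair $(y_A,e^{|A|})$ if $1\le|A|\le m$, and $(e,e)$ otherwise. Call the score $u$.

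Let $T_0=QTQ+Q^\perp TQ^\perp$, which is a contraction. Then
$$\langle\eta,T_0^{\otimes n}\eta\rangle=\sum_Ap_A\,a^{n-|A|}\varphi[y_A],$$
with $\varphi[y_\emptyset]=1$. Markov's inequality gives $\mathbb P(|A|>m)\le L\delta$. Also $|b-b'|\le|1-b\bar b'|$ on the closed unit disc. Therefore
$$|\langle\eta,T_0^{\otimes n}\eta\rangle-a^n|\le u+2L\delta.\tag{1}$$

*Second test.* Let $\rho$ be the average of the $n$ one-factor density matrices of $\eta$. Write
$$Q^\perp\rho Q^\perp=\delta\sum_kq_k|v_k\rangle\langle v_k|,$$
where the $v_k\perp e$ are orthonormal and $\sum_k q_k=1$. Put $v=\sum_k\pm\sqrt{q_k}\,v_k$, with independent fair signs. Independently choose $z$ uniformly in $\{\pm1,\pm i\}$ and $r$ uniformly in $\{1,\dots,m\}$. Use the pair $(x_z^r,e^r)$, where $x_z=(e+zv)/\sqrt2$. Call the score $u'$.

Suppose that $u'<1/96$. If $|w|\le1$ and $|1-w|>4/m$, then
$$\frac1m\sum_{r=1}^m|1-w^r|\ge1-\frac2{m|1-w|}\ge\frac12.$$
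So, outside an event of probability at most $8u'<1/12$, we have $|1-\varphi[x_z]\bar a|\le4/m$ for all four $z$. In particular $|a|\ge1/2$. Since
$$\sum_z\bar z\,\varphi[x_z]=2\langle e,Tv\rangle,\qquad\sum_zz\,\varphi[x_z]=2\langle v,Te\rangle,$$
both $|\langle e,Tv\rangle|$ and $|\langle e,T^*v\rangle|$ are at most $16/m$ outside that event.

A Rademacher sum $Z$ with complex coefficients satisfies $\mathbb E|Z|^4\le3(\mathbb E|Z|^2)^2$. The Paley–Zygmund inequality then gives $\mathbb P(|Z|^2\ge\frac12\mathbb E|Z|^2)\ge1/12$. Consequently
$$\frac1n\sum_i\|(QTQ^\perp)_i\eta\|^2=\delta\,\mathbb E|\langle e,Tv\rangle|^2\le2\delta(16/m)^2,$$
and the same holds for $T^*$.

Telescoping writes $T^{\otimes n}-T_0^{\otimes n}$ as $\sum_iC_i(QTQ^\perp+Q^\perp TQ)_i$, where $C_i$ is a contraction on the factors other than the $i$-th. Hence
$$|\varphi[\eta]-\langle\eta,T_0^{\otimes n}\eta\rangle|\le\sum_i\big(\|(QTQ^\perp)_i\eta\|+\|(QT^*Q^\perp)_i\eta\|\big)\le32L\sqrt{2\delta}.\tag{2}$$

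*Conclusion.* Construct the same two tests for $\eta'$. The number $a^n$ is the same for both vectors. Take $m$ so large that $2L\delta+32L\sqrt{2\delta}\le\kappa/4$ for both.

If all four scores were below $c_0=\min(1/96,\kappa/4)$, then (1) and (2) would give $|\varphi[\eta]-\varphi[\eta']|<\kappa$. So every $\varphi\in\mathcal S$ scores at least $c_0/4$ in the equal mixture of the four tests. This bound is independent of $L$, and Lemma 3.2 applies. ∎

*Proof of Theorem 3.1.* An operator whose numerical range is a single point is scalar. So the nonscalar morphisms form a countable union of sets as in Lemma 3.3. Choose $\zeta_j\in E_{\ell_j}$ with $|\varphi[\zeta_j]|\le1/j$ on the first $j$ of these sets. ∎

## 4. Adjoining defects

### The construction

A *tail* over $E$ is a sequence $\xi$ of unit vectors $\xi_j\in E_{2^{-j}}$, $j\ge1$. We think of $\xi_j$ as occupying the interval $(2^{-j},2^{-j+1})$.

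For $0<t\le\infty$, let $D^\xi_t$ be the inductive limit of the spaces $E_{t-2^{-j}}$, $2^{-j}<t$, under the isometries $y\mapsto\xi_{j+1}y$. Write $\xi_{>j}y$ for the image of $y\in E_{t-2^{-j}}$, and put $\xi_{>j}=\xi_{>j+1}\xi_{j+1}\in D^\xi_{2^{-j}}$. Right multiplication gives associative unitaries $D^\xi_s\otimes E_t\to D^\xi_{s+t}$.

More generally, let $\xi(x)$ be a Borel family of tails, indexed by a standard Borel space $X$ with a nonzero σ-finite measure $\mu$. Put
$$D_t=D_t^\mu=\int_X^\oplus D_t^{\xi(x)}\,d\mu(x).$$
Constant families give the spaces $H\otimes D^\xi_t$, for any nonzero separable Hilbert space $H$.

Let $dS$ be the measure on finite sets $S=\{s_1<\dots<s_n\}\subset(0,t)$ that is Lebesgue measure for each $n\ge1$ and gives $\emptyset$ mass one. Define $F=E[D]$ by
$$F_t=\int^\oplus F_t(S)\,dS,\qquad F_t(\emptyset)=E_t,\qquad F_t(S)=E_{s_1}\otimes D_{s_2-s_1}\otimes\dots\otimes D_{t-s_n}.$$
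The product $F_s(S)\otimes F_t(S')\to F_{s+t}(S\cup(s+S'))$ multiplies the last factor of the first space with the first factor of the second.

Concatenation of finite sets is a measure-preserving bijection modulo null sets. So the product is unitary, associative and Borel. Thus $F$ is a system containing $E$, and the same formula with $t=\infty$ gives a space $F_\infty$ as in (F1).

Let $P$ be the projection morphism onto $E$. For a finite union of intervals $I$, the projection onto $\{S\cap I=\emptyset\}$ is $P_I=P\otimes1$ on $F_I\otimes F_{I^c}$. These projections generate the diagonal algebra $L^\infty(dS)$, because rational intervals separate finite sets.

### Recovering $E$ from $E[D]$

Using Lemma 2.1, choose powers of two $w_j\le4^{-j}$ such that
$$R_j=\prod_{0\le i<2^j}Q_{i2^{-j},w_j}\longrightarrow1\quad\text{strongly on }E_1.$$
Put $A_j=\bigcup_{0\le i<2^j}(i2^{-j},\,i2^{-j}+w_j)$. These choices depend only on $E$.

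Call a unit vector in $E_{2^{-j}}$ *$j$-entangled* if, whenever it is placed on an interval $J\subset(0,1)$, its Schmidt coefficients for $E_{J\cap A_j}\otimes E_{J\setminus A_j}$ are at most $1/j$. Automorphisms preserve this property.

Such vectors exist in every subsystem with infinite-dimensional fibres. Regard $(0,2^{-j})$ as a circle and cut it into cells of length $w_j/2$. On each antipodal pair of cells, put a maximally entangled vector of Schmidt rank $j^2$. For any placement, $J\cap A_j$ is an arc of length $w_j$. It contains a whole cell and misses the antipodal cell, which gives the bound.

Call a tail *entangled* if $\xi_j$ is $j$-entangled for every odd $j$. **From now on all tails are entangled.** Their even terms remain at our disposal.

For any system $M$, call $x\in M_1$ *tame* if its distance from the set of elementary tensors in $M_{A_j}\otimes M_{A_j^c}$ tends to zero along odd $j$. Morphisms preserve tameness, and $u_1$ is tame for every unit $u$. All vectors of $E_1$ and of $(E\otimes E)_1$ are tame, since $R_j\to1$.

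**Lemma 4.1.** *Let $F=E[D]$, and let $M$ be a system or the trivial product system $\mathbb C$. Every tame vector of $(F\otimes M)_1$ lies in $E_1\otimes M_1$.*

*Proof.* All indices $j$ are odd. Suppose that $a_j\otimes b_j\to x\ne0$, with $a_j\in(F\otimes M)_{A_j}$. Since $|A_j|\to0$, we have $P_{A_j}\to1$ strongly. So we may assume that $a_j$ is a unit vector in $(E\otimes M)_{A_j}$.

Put $R'_j=|a_j\rangle\langle a_j|\otimes1$. Then $R'_jx\to x$. The operator $R'_j$ is decomposable over $S$ and over the labels in $X$, and it vanishes when $S$ meets $A_j$.

Fix a fibre with $S\ne\emptyset$ and fixed labels. Elementary tensors $y$ whose last $D$-factor has the form $\xi_{>i}y'$ are total in it. For $j>i$, such a vector has $\xi_j$ as a tensor factor. Its Schmidt coefficients across $A_j$ are therefore at most $\|y\|/j$, and so $\|R'_jy\|\le\|y\|/j$.

Thus $R'_j\to0$ strongly on these fibres. Dominated convergence gives $((1-P)\otimes1)x=0$. ∎

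### Morphisms

Let $D,D'$ be constructed as above over the same system $E$, and let $\varphi:E\to E$ be a morphism. A *$\varphi$-map* is a uniformly bounded family $V_t:D_t\to D'_t$ with $V_{s+t}=V_s\otimes\varphi_t$.

**Proposition 4.2.** *The system $E[D]$ is a unit-preserving extension of $E$. Every nonzero morphism $\theta:E[D]\to E[D']$ is decomposable over $S$, with*
$$\theta_t(S)=\varphi_{s_1}\otimes V_{s_2-s_1}\otimes\dots\otimes V_{t-s_n},\qquad \theta_t(\emptyset)=\varphi_t,\tag{3}$$
*for a unique nonzero morphism $\varphi:E\to E$ and $\varphi$-map $V$. Isomorphisms correspond exactly to unitary pairs $(\varphi,V)$.*

*Proof.* By Lemma 4.1, $E_1$ is the set of tame vectors in both extensions. Hence units lie in $E$, and $\theta_1E_1\subset E_1$. Factoring $E_1=E_t\otimes E_{1-t}$ and then taking products gives $\theta_tE_t\subset E_t$ for all $t$. The same applies to $\theta^*$.

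So $\theta$ intertwines all the $P_I$ and is decomposable. Let $\varphi=\theta|_E$. If $\varphi=0$, then $\theta P_I=0$ for every interval $I$, and $\theta=0$. Thus $\varphi\ne0$.

Choose a jointly Borel version of
$$T(a,u)=\theta_{a+u}(\{a\}):E_a\otimes D_u\to E_a\otimes D'_u.$$
By multiplicativity and Fubini's theorem, for almost all $(r,a,u)$,
$$T(r+a,u)=\varphi_r\otimes T(a,u),\qquad T(a,u+r)=T(a,u)\otimes\varphi_r.\tag{4}$$

For almost every $(a,u)$, we therefore have $T(a,u)=\varphi_{a-w}\otimes T(w,u)$ along some sequence $w\to0$. Put $Q=Q_{a-w,w}$, and let $V^{(w)}$ be the compression of $T(w,u)$ to $e_w$ in its first factor. Since $|\varphi[e_w]|\ge\|Q\varphi_aQ\|$, the numbers $\varphi[e_w]$ are eventually bounded away from zero. Moreover,
$$(Q\otimes1)T(a,u)(Q\otimes1)=Q\varphi_aQ\otimes\frac{V^{(w)}}{\varphi[e_w]}.$$
A weak limit point gives $T(a,u)=\varphi_a\otimes V(a,u)$.

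By (4), $V(a,u)=V_u$ is almost everywhere independent of $a$, and $V_{u+r}=V_u\otimes\varphi_r$ for almost all $(u,r)$. Taking $a<1$ shows that $\|V_u\|\le1/\|\varphi_1\|$.

It remains to remove the null sets. Call $u$ good if $V_{u+r}=V_u\otimes\varphi_r$ for almost all $r$. For good $u<u'$, compare both identities at a common later time and cancel a factor $\varphi$. This gives $V_{u'}=V_u\otimes\varphi_{u'-u}$. Redefine $V_t=V_u\otimes\varphi_{t-u}$, using any good $u<t$. Then $V$ is a $\varphi$-map.

Formula (3) now holds on $\{|S|=1\}$ for almost all $t$. The same cancellation gives it for all $t$. Almost every finite set is separated into singletons by a rational partition, so multiplicativity gives (3) in general.

Conversely, (3) defines an isomorphism for every unitary pair. ∎

## 5. A rigid defect and the proof of Theorem E

Let $B$ be a system. Identify $(B\otimes B)_{2^{-j-1}}$ with $B_{2^{-j}}$. Theorem 3.1, applied to $B\otimes B$, gives an entangled tail $\xi$ over $B$ such that
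$$\psi[\xi_j]\to0\ \text{ along even }j,\quad\text{for every nonscalar morphism }\psi\text{ of }B\otimes B.\tag{5}$$
Call such a tail *rigid*. Taking $\psi=\varphi\otimes\varphi$ shows that $\varphi[\xi_j]\to0$ along even $j$ for every nonscalar morphism $\varphi$ of $B$.

**Proposition 5.1.** *Let $\xi$ be rigid and $F=B[H\otimes D^\xi]$. Every morphism $\theta:F\to F$ either satisfies $\theta=P\theta P$, or has the form $\theta_t(S)=e^{ct}U^{\otimes|S|}$ with $U\in B(H)$ acting on the copies of $H$. In particular, $\operatorname{Aut}(F)=\mathbb R\times U(H)$.*

*Proof.* Let $\theta\ne0$ correspond to $(\varphi,V)$. For $h,h'\in H$, put
$$c_j=\langle h'\otimes\xi_{>j},V_{2^{-j}}(h\otimes\xi_{>j})\rangle .$$
These numbers are bounded. They determine $V$, since
$$\langle h'\otimes\xi_{>j}y',V(h\otimes\xi_{>j}y)\rangle=c_j\langle y',\varphi y\rangle.$$
For $k>j$ we have $c_j=c_k\,\varphi[\xi_k]\cdots\varphi[\xi_{j+1}]$.

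If $\varphi$ is nonscalar, then all $c_j$ vanish and $V=0$. If $\varphi_t=e^{ct}$, then $e^{-c2^{-j}}c_j$ is independent of $j$. It defines a bounded form $\langle h',Uh\rangle$, and $V_t=e^{ct}U\otimes1$. ∎

*Proof of Theorem E.* Take $F=B[D^\xi]$ with $\xi$ rigid. By Proposition 5.1, every projection morphism is either $1$ or dominated by $P$. So all proper subsystems lie in $B$. A spatial product of two systems is generated by two proper subsystems [S1, §3], so $F$ is not a spatial product.

Suppose that $F=F'\otimes F''$ for systems $F',F''$. Let $\Sigma$ be the automorphism of $F\otimes F$ that exchanges the two copies of $F''$.

*Step 1: the defects belong to one factor.* By Lemma 4.1, the tame vectors of $(F\otimes F)_1$ form $B_1\otimes B_1$. As in Proposition 4.2, $\Sigma$ therefore preserves $B\otimes B$.

Let $B'_t\subset F'_t$ and $B''_t\subset F''_t$ be the smallest closed subspaces with $B_t\subset B'_t\otimes B''_t$. Take slices in the second copy of $F_t$. The slices of $\Sigma(B_t\otimes B_t)$ have closed span $B'_t\otimes B''_t$, while those of $B_t\otimes B_t$ have closed span $B_t$. So $B_t=B'_t\otimes B''_t$, and $P=P'\otimes P''$ for projection morphisms $P',P''$.

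The projection morphism $P'\otimes1$ dominates $P$, so it equals $P$ or $1$. After exchanging the names of the factors if necessary, $P=P'\otimes1$. The diagonal algebra of $F_1$ then lies in $B(F'_1)\otimes1$. Also $\psi=\Sigma|_{B\otimes B}$ is nonscalar.

*Step 2: a contradiction with (5).* For $j\ge2$ and $0\le r\le\frac12$, let $Z_{j,r}$ be $\Sigma$ acting on the two halves of the interval $r+(2^{-j},2^{-j+1})$. This operator lies in $1\otimes B(F''_1)$, where it swaps those halves. By Lemma 2.1 for $F''$, it tends strongly to $1$ as $j\to\infty$, uniformly in $r$.

Partition $(0,\frac12)$ into intervals $I_k$ with right endpoints $r_k$. Let $\Pi_k$ be the projection onto $\{S=\{s\}:s\in I_k\}$. For every $x\in F_1$,
$$\Big\|\sum_k\Pi_k(Z_{j,r_k}-1)x\Big\|\longrightarrow0\quad(j\to\infty),\tag{6}$$
uniformly in the partition. Indeed, these operators have norm at most $2$, and for $x=x'\otimes x''$ the squared norm is $\sum_k\|\Pi_kx'\|^2\|(Z_{j,r_k}-1)x''\|^2$.

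Now take a unit vector $x$ supported on singletons $s<\frac12$, of the form $x(s)=y_s\otimes\xi_{>1}y'_s$. Fix $j$ and let the mesh tend to zero. By continuity of translated local operators and dominated convergence, the norm in (6) tends to $\|\psi\xi_j-\xi_j\|$. By (5), this tends to $\sqrt2$ along even $j$, contradicting (6). ∎

## 6. Proof of Theorem B

For unit vectors $\eta,\eta'\in\mathcal H$ and $\kappa>0$, let $\mathfrak F=\mathfrak F(\eta,\eta',\kappa)$ be the set of $\alpha\in\mathfrak E$ whose product system has a morphism $\varphi$ with
$$|\langle\eta,(\varphi_1\otimes1)\eta\rangle-\langle\eta',(\varphi_1\otimes1)\eta'\rangle|\ge\kappa.\tag{7}$$

**Lemma 6.1.** *The set $\mathfrak F$ is closed.*

*Proof.* Let $\alpha^n\to\alpha$, with witnesses $C^n_t=\varphi^n_t\otimes1$. Let $C_t$ be the weak limit of $C^n_t$ along a fixed free ultrafilter. It commutes with $\alpha_t(B(\mathcal H))$. For a finite-rank projection $p$,
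$$\alpha^n_s(p)C^n_{s+t}\alpha^n_s(p)=C^n_s\,\alpha^n_s(pC^n_tp).$$
Here $pC^n_tp$ converges in norm. Passing to the limit and letting $p\uparrow1$ gives $C_{s+t}=C_s\alpha_s(C_t)$.

So $C_t=\varphi_t\otimes1$ for a multiplicative family of nonzero contractions satisfying (7). This family may not be Borel. However, for an integer $N>t$, the operator $\varphi_t$ is proportional to any nonzero slice of $\varphi_N=\varphi_t\otimes\varphi_{N-t}$. Using Borel orthonormal bases, we obtain a Borel family $\psi_t\in\mathbb C\varphi_t$ with $\|\psi_t\|=1$.

This family is multiplicative up to a Borel $\mathbb T$-valued 2-cocycle. By (F2), a change of phases makes it a morphism. Since $\varphi_1=c\psi_1$ with $|c|\le1$, the morphism $\psi$ satisfies (7). ∎

We use the following approximation principle. Let $\beta$ be an E₀-semigroup on $B(\mathcal K)$. Let $J_n:\mathcal H\to\mathcal K$ be contractions with $J_n^*J_n\to1$ strongly and
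$$J_n^*\beta_t(J_naJ_n^*)J_n\to\alpha_t(a)\tag{8}$$
weakly, locally uniformly in $t$, for all finite-rank $a$. Gram–Schmidt gives unitaries $U_n$ with $U_n-J_n\to0$ strongly. The conjugates of $\beta$ by $U_n$ then converge to $\alpha$ in $\mathfrak E$. Weak convergence implies strong convergence here because all the maps are \*-homomorphisms.

**Lemma 6.2.** *The set $\mathfrak F$ is nowhere dense. The semigroups not consisting of automorphisms form a dense open set.*

*Proof.* Let $\gamma$ be the CCR flow on the Fock space $\Gamma=L^2(dS)$ of finite subsets of $(0,\infty)$.

*Step 1: approximating $\alpha$ by $\alpha\otimes\gamma$.* Put $f(s)=\lambda e^{-\varepsilon s}$ and $g(S)=e^{-\|f\|^2/2}\prod_{s\in S}f(s)$. The isometry $Ix=x\otimes g$ satisfies
$$I^*(\alpha\otimes\gamma)_t(IaI^*)I=e^{-\|f-f(t+\cdot)\|^2}\alpha_t(a),\qquad\|f-f(t+\cdot)\|^2\le\lambda^2\varepsilon t^2/2 .$$
So for fixed $\lambda$ and $\varepsilon\to0$, conjugates of $\alpha\otimes\gamma$ converge to $\alpha$. The conjugating unitaries send $\eta,\eta'$ arbitrarily close to $\eta\otimes g$ and $\eta'\otimes g$.

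This proves the density assertion. Openness holds because $\operatorname{rank}\alpha_1(e_{11})\ge2$ is an open condition. For the first assertion we may therefore assume that $\alpha$ has a system $E$, with $E_\infty=\mathcal H$. Fix $\lambda$ so large that $\exp(-\int_0^1f^2)<\kappa/4$ for all $\varepsilon\le1$.

*Step 2: replacing particles by defects.* Let $F=E[D^\xi]$ with $\xi$ rigid, and let $\beta$ be its semigroup on $B(F_\infty)$. For $\delta=2^{-j}$, define a partial isometry $J:\mathcal H\otimes\Gamma\to F_\infty$ fibrewise over $S$. It is zero unless the intervals $(s,s+\delta)$, $s\in S$, are disjoint. In that case it applies $|\xi_{>j}\rangle\langle e_\delta|$ on each of these intervals. By Lemma 2.1, $R=J^*J\to1$ strongly as $j\to\infty$.

Let $\Pi_t$ be the projection onto $\{S\cap(t-\delta,t)=\emptyset\}$. Then $\Pi_t\to1$ strongly, uniformly in $t$. With respect to the factorizations at time $t$, we have $J\Pi_t=J^{(t)}\otimes J$ for a partial isometry $J^{(t)}$. Hence
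$$\Pi_tJ^*\beta_t(JaJ^*)J\Pi_t=\Pi_tR\,(\alpha\otimes\gamma)_t(a)\,R\Pi_t .$$
This proves (8) with target $\alpha\otimes\gamma$.

*Step 3: the approximants avoid $\mathfrak F$.* Let $\theta$ be any morphism of $F$. For $x\in\{\eta,\eta'\}$, consider
$$\langle J(x\otimes g),(\theta_1\otimes1)J(x\otimes g)\rangle.$$
If $\theta=P\theta P$, both numbers have modulus at most $\exp(-\int_0^1f^2)<\kappa/4$.

Otherwise, by Proposition 5.1, $\theta_1\otimes1$ is multiplication by a scalar function $m(S)$ with $|m|\le1$. Each number is then within $\|(1-R)(x\otimes g)\|$ of $\langle g,mg\rangle$.

These estimates are uniform in $\theta$. Taking first $\varepsilon$ small and then $j$ large gives conjugates of $\beta$ that lie outside $\mathfrak F$ and are arbitrarily close to $\alpha$. ∎

*Proof of Theorem B.* Countably many sets $\mathfrak F(\eta,\eta',\kappa)$ cover all semigroups with a nonscalar morphism. Remove these sets and the semigroups of automorphisms. By the two lemmas, a dense $G_\delta$ set remains. A unit or a nonzero proper subsystem would give a nonscalar projection morphism, so the remaining systems have neither. ∎

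## 7. Labelled defects

Let $\operatorname{Aut}(E)$ act by Borel automorphisms on a standard Borel space $X$. Consider a Borel family of entangled tails $\xi(x)$ with the following properties.

**(a)** $\varphi\xi_j(x)\in\mathbb T\,\xi_j(\varphi x)$ for all $\varphi\in\operatorname{Aut}(E)$, all $j$ and all $x$.

**(b)** The points of $X$ are separated by countably many *readable* Borel functions. Here $h:X\to\mathbb R$ is readable if there are indices $j_1<j_2<\cdots$ and self-adjoint operators $O_i$ on $E_{2^{-j_i}}$ with
$$\|(O_i-h(x))\xi_{j_i}(x)\|\to0\quad\text{for every }x.$$

A unitary $W:L^2(\mu)\to L^2(\nu)$ *covers* a Borel automorphism $T$ of $X$ if $T_*\mu\sim\nu$ and $(Wf)(x)=c(x)f(T^{-1}x)$ for some Borel function $c$. Such a unitary exists whenever $T_*\mu\sim\nu$.

**Proposition 7.1.** *Under (a) and (b), the isomorphisms $E[D^\mu]\to E[D^\nu]$ correspond bijectively to pairs $(\varphi,W)$, where $\varphi\in\operatorname{Aut}(E)$ is the restriction to $E$ and $W$ covers $\varphi$. If the phases in (a) equal $1$ for $\varphi$, the associated $\varphi$-map is*
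$$f(\cdot)\,\xi_{>j}(\cdot)\,y\longmapsto(Wf)(\cdot)\,\xi_{>j}(\cdot)\,\varphi y.\tag{9}$$

*Proof.* By Proposition 4.2, we must find the unitary $\varphi$-maps. Write $\varphi\xi_j(x)=c_j(x)\xi_j(\varphi x)$. The formula
$$\xi_{>j}(x)y\longmapsto(c_1(x)\cdots c_j(x))^{-1}\,\xi_{>j}(\varphi x)\,\varphi y$$
is consistent in $j$ and defines a unitary $\varphi$-map $D^\mu\to D^{\varphi_*\mu}$. Composing with its inverse reduces the problem to $\varphi=1$.

Let $V:D^\mu\to D^\nu$ be a unitary $1$-map. Then $V_1$ intertwines the actions of $B(E_{1-2^{-j}})$ on $(2^{-j},1)$, for every $j$.

Let $h$ be readable and let $f$ be bounded and continuous. Place $f(O_i)$ on the interval occupied by $\xi_{j_i}$. These operators converge strongly to $f(h(x))$ on each $D_1^{\xi(x)}$, as one checks on the vectors $\xi_{>k}(x)y$. So $V_1$ intertwines multiplication by $f\circ h$. By (b), it intertwines multiplication by every bounded Borel function on $X$.

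Hence $\mu\sim\nu$ and $V_1$ is decomposable over $X$. The algebras $B(E_{1-2^{-j}})$ together act irreducibly on $D_1^{\xi(x)}$, so almost every fibre of $V_1$ is scalar. Thus $V_1$, and with it every $V_t$, is multiplication by one function $c(x)$. This function defines a unitary $L^2(\mu)\to L^2(\nu)$. Conversely, each such function gives a unitary $1$-map. ∎

### Marked extensions

Fix a system $B$ and a Borel section of unit vectors $b_t\in B_t$. For $E\supset B$, let $\operatorname{Aut}_0(E)$ be the group of automorphisms fixing $B$ pointwise.

A *marked extension* $(E,H,\pi)$ consists of a unit-preserving extension $E$ of $B$ and a unitary representation $\pi$ of $\operatorname{Aut}_0(E)$ on a separable space $H$, subject to two conditions:

* Every automorphism of $E$ restricts to a scalar on $B$, so that $\operatorname{Aut}(E)=\mathbb R\times\operatorname{Aut}_0(E)$.
* For each $t$ there is an isometry $\iota_t:H\to E_t\ominus B_t$ with $\varphi_t\iota_t=\iota_t\pi(\varphi)$ for all $\varphi\in\operatorname{Aut}_0(E)$.

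By Proposition 5.1, $B[H\otimes D^\xi]$ is marked when $\xi$ is rigid. Here $\operatorname{Aut}_0=U(H)$ and $\pi$ is the identity. The isometries take values in the part $\{|S|=1\}$:
$$(\iota_th)(\{s\})=t^{-1/2}\,b_s\otimes h\,\xi_{>j}\,b_{t-s-2^{-j}},\tag{10}$$
where $j\ge1$ is least with $2^{-j}<t-s$.

Let $X(H)$ be the Polish space of sequences in the closed unit ball of $H$. The group $U(H)$ acts on it coordinatewise.

**Lemma 7.2.** *For every marked extension $(E,H,\pi)$ there is a Borel family of tails indexed by $X(H)$ with the following properties, for all nonzero σ-finite measures $\mu,\nu$ on $X(H)$.*

1. *$E[D^\mu]\cong E[D^\nu]$ if and only if $\pi(\varphi)_*\mu\sim\nu$ for some $\varphi\in\operatorname{Aut}_0(E)$.*
2. *$\operatorname{Aut}_0(E[D^\mu])$ is the group of pairs $(\varphi,W)\in\operatorname{Aut}_0(E)\times U(L^2(\mu))$ such that $W$ covers $\pi(\varphi)$.*
3. *$E[D^\mu]$ is marked by the representation $(\varphi,W)\mapsto W$.*

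*Proof.* Let $\operatorname{Aut}(E)$ act on $X(H)$ through $\pi$, with scalars acting trivially. For odd $j$, let $\xi_j(x)$ be a fixed vector in $B_{2^{-j}}$ that is $j$-entangled for the sets $A_j$ chosen for $E$.

For $\|h\|\le1$, put $\hat h=(\sqrt{1-\|h\|^2/4},\,h/2)\in\mathbb C\oplus H$. The vector state of $\hat h$ determines $h$. Embed $\mathbb C\oplus H$ isometrically in $E_t$ by $\kappa_t(\lambda,h)=\lambda b_t+\iota_th$.

Let $(k_j,a_j)$, for even $j$, list infinitely often each pair consisting of a positive integer and an element of a countable dense set of finite-rank self-adjoint contractions on $\mathbb C\oplus H$. Put
$$\xi_j(x)=\big(\kappa_t\hat x_{k_j}\big)^j,\qquad t=2^{-j}/j .$$
Then (a) holds, with phases $1$ on $\operatorname{Aut}_0(E)$.

In the state $\xi_j(x)$, the average of $\kappa_ta_j\kappa_t^*$ over the $j$ factors has mean $\langle\hat x_{k_j},a_j\hat x_{k_j}\rangle$ and variance at most $1/j$. This proves (b).

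Proposition 7.1 now gives assertions 1 and 2. For assertion 3, use (10) with $h\in L^2(\mu)$ and the tails $\xi(x)$. Equivariance follows from (9). ∎

## 8. Proof of Theorem A

Take $H=\ell^2$ with basis $(\delta_v)_{v\ge1}$, and $E=B[H\otimes D^\xi]$ with $\xi$ rigid. Fix $E_\infty$. For a probability measure $\mu$ on $X(H)$, let $\alpha^\mu$ be the semigroup on $B(E[D^\mu]_\infty)$, using the tails of Lemma 7.2. Then
$$\alpha^\mu\text{ is cocycle conjugate to }\alpha^\nu\iff U_*\mu\sim\nu\text{ for some }U\in U(H).\tag{11}$$

*The map $\mu\mapsto\alpha^\mu$ is Borel.* Each $E[D^\mu]_t$, $t\le\infty$, is a direct integral over labelled finite sets, with measure $dS\,d\mu^{\otimes|S|}$. Neither the fibres nor their products depend on $\mu$.

Take a bounded fundamental sequence of Borel sections of these fibres. Multiply it by the indicators of a countable generating ring of sets on which $|S|$ and $\max S$ are bounded. The resulting countable family is total for every $\mu$. The numbers $\langle x,x'\rangle$ and $\langle xy,z\rangle$ formed from these vectors are integrals of fixed Borel functions, so they are Borel in $\mu$.

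Gram–Schmidt now gives orthonormal bases $(u_l)$ of $E[D^\mu]_t$ and $(v_i)$ of $E[D^\mu]_\infty$ with Borel coefficients. Use $(v_i)$ to identify the latter space with $\ell^2$. The matrix coefficients of
$$\alpha^\mu_t(e_{ik})=\sum_l|u_lv_i\rangle\langle u_lv_k|$$
are then Borel in $\mu$. For rational $t$, these coefficients generate the Borel structure of $\mathfrak E$.

*Graphs.* For a graph $\Lambda$ on the positive integers, put
$$X_\Lambda=\{(\delta_v,0,0,\dots):v\ge1\}\cup\{(\delta_v,\delta_w,0,\dots):v,w\text{ adjacent in }\Lambda\}.$$
Give these points the weights $2^{-v}$ and $2^{-v-w}$ respectively, and normalize. The resulting measure $\mu_\Lambda$ is a Borel function of $\Lambda$.

We have $U_*\mu_\Lambda\sim\mu_{\Lambda'}$ exactly when $UX_\Lambda=X_{\Lambda'}$. This holds exactly when $U$ permutes the basis by an isomorphism $\Lambda\to\Lambda'$. By (11), $\Lambda\mapsto\alpha^{\mu_\Lambda}$ is a Borel reduction. Graph isomorphism is complete analytic [FS]. Hence so is cocycle conjugacy, and its restriction to these semigroups is not Borel reducible to a Borel relation.

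*Measures.* For a probability measure $m$ on $[0,1]$, let $\mu_m$ be its image under $r\mapsto(r\delta_1,0,\dots)$. The norm of the first coordinate is $U(H)$-invariant. So (11) shows that $\alpha^{\mu_m}$ and $\alpha^{\mu_{m'}}$ are cocycle conjugate exactly when $m\sim m'$. This relation is not classifiable by countable structures [KS]. ∎

## 9. Proof of Theorem C

Each new kind of defect constrains the symmetries of the previous kind but introduces phases of its own. We remove all these phases by iterating infinitely often.

If $G$ is locally compact, call its left regular representation *standard*. If $G$ is a closed subgroup of $S_\infty$, call a representation *standard* if it is the permutation representation on $\ell^2(Y)$ given by an embedding of $G$ as a closed subgroup of $\operatorname{Sym}(Y)$, with $Y$ countably infinite. Standard representations are faithful and continuous.

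**Lemma 9.1.** *For a standard representation $\sigma$ on $H$, there is a nonzero $G$-invariant σ-finite measure $\mu$ on $X(H)$ such that*
$$\{U\in U(H):U_*\mu\sim\mu\}=\sigma(G),$$
*and the representation of $G$ on $L^2(\mu)$ is again standard.*

*Proof.* In the locally compact case, let $x\in X(H)$ be a dense sequence in the unit ball. Let $\mu$ be the image of left Haar measure under the continuous injection $g\mapsto\sigma(g)x$. Then $L^2(\mu)=L^2(G)$. If $U_*\mu\sim\mu$, then $U\sigma(g)x=\sigma(h)x$ for some $g,h$. Density gives $U=\sigma(hg^{-1})$.

In the other case, enumerate $Y=\{y_1,y_2,\dots\}$. Let $\mu$ be counting measure on the countable set
$$Y'=\{(\delta_{gy_1},\dots,\delta_{gy_k},0,\dots):g\in G,\ k\ge1\}.$$
A unitary preserving $Y'$ agrees on each finite set of basis vectors with an element of $\sigma(G)$. So it permutes the basis, and it lies in $\sigma(G)$ because $G$ is closed. The action on $Y'$ embeds $G$ topologically in $\operatorname{Sym}(Y')$. The image is closed because $G$ is Polish. ∎

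*Proof of Theorem C.* Start with a standard representation $\sigma_1$ on $H_1$. Lemma 9.1 inductively gives measures $\mu_n$ on $X(H_n)$ and standard representations $\sigma_{n+1}$ on $H_{n+1}=L^2(\mu_n)$.

Given $B$, take a rigid tail $\xi$ and use Lemma 7.2 to define marked extensions
$$E^1=B[H_1\otimes D^\xi],\qquad E^{n+1}=E^n[D^{\mu_n}].$$
Let $F$ be their fibrewise inductive limit, which is a system. Let $P^n$ be the projection morphism onto $E^n$.

If $u$ is a unit of $F$, then $P^nu$ is zero or a unit of $E^n$, so it lies in $B$. Hence $F$ is a unit-preserving extension of $B$.

Let $\theta\in\operatorname{Aut}(F)$ and $m>n$. The compression $P^m\theta P^m$ is a morphism of $E^m$. By repeated use of Proposition 4.2, it preserves $E^n$. Letting $m\to\infty$ shows that $\theta$ preserves $E^n$, and the same holds for $\theta^{-1}$.

Therefore $\operatorname{Aut}(F)=\mathbb R\times\operatorname{Aut}_0(F)$. By Lemma 7.2,
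$$\operatorname{Aut}_0(F)=\Big\{(U_n)\in\prod_nU(H_n):U_{n+1}\text{ covers }U_n\text{ for all }n\Big\}.$$

In such a sequence, $U_n$ preserves the class of $\mu_n$. So $U_n=\sigma_n(g_n)$ for some $g_n\in G$. The unitary $\sigma_{n+1}(g_n^{-1}g_{n+1})$ then covers the identity. It is a multiplication operator that preserves positivity, so it equals $1$. Thus $g_{n+1}=g_n$.

Conversely, $(\sigma_n(g))_n$ is such a sequence for every $g\in G$. We obtain a bijective homomorphism $\mathbb R\times G\to\operatorname{Aut}(F)$. By (3), (9) and induction, its action on each $F_t$ is strongly continuous, so the homomorphism is Borel. A bijective Borel homomorphism of Polish groups is a topological isomorphism. ∎

## 10. Proof of Theorem D

Let $E$ be the Fock system over $K$. Let $\operatorname{Aut}(E)$ act on $X=\operatorname{Mot}(K)$ by left translation. For the motion $g:k\mapsto U(k+w)$, put
$$\xi_j(g)=\Gamma(U)W(w)\xi_j,$$
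where $\xi$ is an entangled tail whose even terms we now choose. Property (a) holds by (F3). We must arrange property (b).

Let $(k,k')$ run through all pairs from a countable dense subset of $K$, each infinitely often, as $j$ runs through the even integers. Put $\ell=2^{-j}$. On $E_\ell$, let $N$ be the number operator, and let $\Phi(y)=a(y)+a^*(y)$ be the field operator of the constant function $y$. Then
$$W(y)^*NW(y)=N+\Phi(y)+\ell\|y\|^2,\qquad W(y)^*\Phi(k)W(y)=\Phi(k)+2\ell\operatorname{Re}\langle k,y\rangle.$$

Zero lies in the spectrum of $\Phi(k)$, and finite-particle vectors form a core. So there is a finite-particle unit vector $\zeta$ with $\|\Phi(k)\zeta\|\le\ell/j$. For $r>0$, put
$$\xi_j=W(rk)\zeta,\qquad O=\frac{N-\ell r^2\|k\|^2}{2\ell r},\qquad O'=\frac{\Phi(k')}{2\ell r}.$$
The commutation relations give
$$\|(O-\operatorname{Re}\langle k,w\rangle)\xi_j(g)\|=\Big\|\frac{\Phi(k)\zeta}{2\ell}+\frac{(N+\Phi(w)+\ell\|w\|^2)\zeta}{2\ell r}\Big\|,$$
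$$\|(O'-\operatorname{Re}\langle k',Uk\rangle)\xi_j(g)\|=\frac{\|(\Phi(U^*k')+2\ell\operatorname{Re}\langle k',Uw\rangle)\zeta\|}{2\ell r}.$$
Choose $r$ so large that both are at most $1/j$, for all $U$ and all $\|w\|\le j$. Then the functions $\operatorname{Re}\langle k,w\rangle$ and $\operatorname{Re}\langle k',Uk\rangle$ are readable. They separate the points of $X$, so (b) holds.

Let $\mu$ be the image in $X$ of left Haar measure on the given locally compact group, and put $F=E[D^\mu]$. By Proposition 7.1, a motion $g$ is induced by an automorphism of $F$ exactly when $g_*\mu\sim\mu$. This holds for $g\in G$. For $g\notin G$, the two measures are carried by the disjoint σ-compact sets $gG$ and $G$. ∎

## References

[A1] W. Arveson, *Noncommutative Dynamics and E-Semigroups*, Springer, 2003.

[A2] W. Arveson, An addition formula for the index of semigroups of endomorphisms of B(H), *Pacific J. Math.* 137 (1989).

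[APP] A. Alevras, R. T. Powers and G. L. Price, Cocycles for one-parameter flows of B(H), *J. Funct. Anal.* 230 (2006).

[F] R. Floricel, Factorizing random sets and type III Arveson systems, arXiv:2603.07838.

[FS] H. Friedman and L. Stanley, A Borel reducibility theory for classes of countable structures, *J. Symbolic Logic* 54 (1989).

[IS] M. Izumi and R. Srinivasan, Generalized CCR flows, arXiv:0705.3280.

[JM] C. Jankowski and D. Markiewicz, Gauge groups of E₀-semigroups obtained from Powers weights, arXiv:1102.5671.

[KS] A. S. Kechris and N. E. Sofronidis, A strong generic ergodicity property of unitary and self-adjoint operators, *Ergodic Theory Dynam. Systems* 21 (2001).

[L1] V. Liebscher, Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces, *Mem. Amer. Math. Soc.* 199 (2009); arXiv:math/0306365.

[L2] V. Liebscher, The relation of spatial and tensor product of Arveson systems: the random set point of view, arXiv:1409.2801.

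[MP] D. Markiewicz and R. T. Powers, Local unitary cocycles of E₀-semigroups, arXiv:0805.2821.

[P] R. T. Powers, Addition of spatial E₀-semigroups, *Contemp. Math.* 365 (2004), 281–298.

[S1] M. Skeide, The Powers sum of spatial CPD-semigroups and CP-semigroups, arXiv preprint, 2008.

[S2] M. Skeide, Constructing proper Markov semigroups for Arveson systems, arXiv:1006.2211.

[T1] B. Tsirelson, Non-isomorphic product systems, *Contemp. Math.* 335 (2003), 273–328.

[T2] B. Tsirelson, On automorphisms of type II Arveson systems (probabilistic approach), *New York J. Math.* 14 (2008), 539–576.
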